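\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\k{\Bbbk}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\D{\Delta}
\def\ii{\mathrm{i}}
\def\ot{\otimes}
\def\tq{\widetilde q}
\def\ract{\triangleleft}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\Sh{\operatorname{Sh}}
\def\YD{{}_{\k G}^{\k G}\mathcal{YD}^{\Phi}}

\begin{document}

\title[Growth of nondiagonal Nichols algebras]{On the Growth of Nichols Algebras of Nondiagonal Type over Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Liu, Yang and Ye proved that nondiagonal Nichols algebras in twisted Yetter-Drinfeld categories over finite abelian groups are infinite dimensional. We show that, in every characteristic, such an algebra grows exponentially unless one particular Nichols algebra on six generators splits off as a tensor factor. In characteristic zero we compute the Hilbert series of this exception and deduce the optimal lower bound $\log\dim B^n(V)\geq(\frac{\pi}{3}\sqrt{17}+o(1))\sqrt n$.
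\end{abstract}
\maketitle

\section{Introduction}

Nichols algebras of twisted Yetter-Drinfeld modules are the building blocks of pointed coquasi-Hopf algebras. Over a finite abelian group and in characteristic zero, those of diagonal type reduce to ordinary Nichols algebras \cite{HLYY2}. The nondiagonal ones were first studied in \cite{HYZ}. Huang, Liu, Yang and Ye \cite[Theorem 0.1]{HLYY} proved that they are infinite dimensional whenever the support generates the group. This paper determines how fast they grow.

Two refinements of that theorem are known. Yang \cite{Y} proved that the Gelfand-Kirillov dimension is infinite. Li and Liu reproved the critical case of rank $3$, using first the double of the dihedral group \cite{LL1} and then reflections \cite{LL2}. In \cite{LL3} they exhibited a nondiagonal Nichols algebra with Cartan graph of type $A_2^{(1)}$ and found its real roots. To our knowledge, its imaginary part has not been computed and no subexponential upper bound was known.

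We fix some notation. Let $\k$ be an algebraically closed field, $G$ an abelian group and $\Phi$ a normalized $3$-cocycle on $G$, with alternation
\[
f(g_1,g_2,g_3)=\prod_{\sigma\in S_3}\Phi(g_{\sigma 1},g_{\sigma 2},g_{\sigma 3})^{\operatorname{sgn}\sigma}.
\]
Let $V\in\YD$ be finite dimensional, with braiding $c$, and let $G_V$ be the group generated by its support. We call $V$ {\bf nondiagonal} if $f$ is nontrivial on $G_V$. In the setting of \cite[Theorem 0.1]{HLYY}, where $G=G_V$ is finite and $\operatorname{char}\k=0$, this says exactly that $V$ is not a sum of $1$-dimensional objects.

We call $E=V_1\oplus V_2\oplus V_3$ {\bf exceptional} if $\operatorname{char}\k\ne2$, each $V_j$ is $2$-dimensional and homogeneous of some degree $g_j$, and
\[
f(g_1,g_2,g_3)=-1,\qquad g_j \text{ acts on } V_j \text{ by } -1,\qquad c^4=1 \text{ on } E\ot E .
\]
This is the critical case treated in \cite[Section 4]{HLYY}. Up to twisting and change of the group there is just one exceptional object, and it occurs over $\Z_2^3$.

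\medskip
{\bf Theorem 0.1}. Let $V$ be nondiagonal. Then either $B(V)$ has exponential growth, or $V=E\oplus V'$ with $E$ exceptional and $c^2=1$ on $E\ot V'$. In the latter case $B(V)\cong B(E)\ot B(V')$.

\medskip
{\bf Theorem 0.2}. Let $E$ be exceptional. If $\operatorname{char}\k=0$, then the Hilbert series of $B(E)$ is
\[
\prod_{3\nmid n}(1+t^n)^6\prod_{n\geq1}(1+t^{3n})^4(1+t^{6n})^2=1+6t+21t^2+60t^3+150t^4+\cdots .
\]
In odd characteristic it lies coefficientwise between $\prod_{n\text{ odd}}(1+t^{3n})$ and this series.

\medskip
Call $V$ connected if it is not a direct sum of two nonzero objects with $c^2=1$ between them. By the two theorems, the Nichols algebra of a connected nondiagonal object has subexponential growth if and only if the object is exceptional. We also obtain the sharp form of the theorem of Huang, Liu, Yang and Ye.

\medskip
{\bf Theorem 0.3}. If $\operatorname{char}\k=0$ and $V$ is nondiagonal, then
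\[
\liminf_{n\to\infty}\frac{\log\dim B^n(V)}{\sqrt n}\ \geq\ \frac{\pi\sqrt{17}}{3}.
\]
For exceptional $V$ the limit exists and equality holds.

\medskip
We do not determine the exact Hilbert series in positive characteristic.

The proofs do not use the classification of arithmetic root systems. The Hopf algebras attached to a hyperplane in Section 2 are those of Andruskiewitsch, Angiono and Heckenberger \cite{AAH} and of Angiono and Garc\'ia Iglesias \cite{AG}; a related reduction is used in \cite{Y}. In Section 4 we adapt the Casimir argument for the Weyl-Kac formula \cite{K}, and the idea of De Concini and Kac \cite{DK} that the commutator with a divided power is a derivation.

Section 2 collects the tools. Theorem 0.1 is proved in Section 3 and Theorem 0.2 in Section 4. Section 5 contains the proof of Theorem 0.3 and its consequence for quasi-quantum groups.

\section{Preliminaries}

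We refer to \cite{HLYY} for twisted Yetter-Drinfeld modules and to \cite{HS2} for Nichols algebras.

\subsection{Twisted Yetter-Drinfeld modules}
An object of $\YD$ is a $G$-graded space in which each $V_g$ is a projective representation of $G$ with cocycle $\Phi(g,x,y)\Phi(x,y,g)/\Phi(x,g,y)$. The braiding is $c(v\ot w)=g\triangleright w\ot v$ for $v\in V_g$. The associator and the action on a tensor product differ from the usual ones by scalars that depend only on the group elements involved.

The function $f$ is alternating and multiplicative in each variable. The operators $x,y$ on $V_g$ commute up to the factor $f(g,x,y)$. The {\bf twist} $\theta$ is the automorphism which acts on $V_g$ by $g$. It satisfies $\theta_{X\ot Y}=c^2(\theta_X\ot\theta_Y)$.

The standard description of irreducible pairs of $\zeta$-commuting matrices gives the following; compare \cite[Lemma 3.5]{HLYY}.

\begin{lemma}\label{simple}
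Let $G=\langle g,x,y\rangle$ and let $S$ be a simple object of degree $g$ and dimension $n<\infty$. Then $\zeta=f(g,x,y)$ has order $n$. The twist and the $n$-th powers of the operators $x,y$ are scalars, and these scalars determine $S$. The eigenvalues of each of $x$ and $y$ form a coset of $\langle\zeta\rangle$.
\end{lemma}

\subsection{Nichols algebras}
We regard $B(V)$ as the subalgebra generated by $V$ in the shuffle algebra $\Sh(V)$, whose coproduct is deconcatenation. So $\dim B^n(V)$ is the rank of the quantum symmetrizer. It cannot increase when $V$ is replaced by a subobject or by an associated graded object. If $c^2=1$ on $X\ot Y$, then $B(X\oplus Y)\cong B(X)\ot B(Y)$. We write $H_R$ for the Hilbert series of $R$ and $m$ for multiplication.

As in \cite[Section 2]{HLYY}, we may restrict to a subgroup containing the support, and we may twist by a $2$-cochain. If $V$ is a sum of $r$ homogeneous objects, we may also pull back to $\Z^r$, with basis $\alpha_1,\dots,\alpha_r$. For $r\le2$ we have $H^3(\Z^r,\k^*)=1$, so the associator can be made trivial. A class in $H^3(\Z^3,\k^*)$ is determined by $f(\alpha_1,\alpha_2,\alpha_3)$.

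Inside $\Sh(X\oplus Y)$ one has \cite[Proposition 6.5]{HS1}
\begin{equation}\label{ad}
\begin{split}
(\ad X)Y&=(1-c^2)(X\ot Y),\\
(\ad X)^2Y&=(1+c_1)(1-c_2^2c_1)(1-c_2^2)(X\ot X\ot Y).
\end{split}
\end{equation}
These come from identities in braid group algebras, so they hold for any associator. For a diagonal braiding $c(x\ot y)=q_{xy}\,y\ot x$ put $\tq(x,y)=q_{xy}q_{yx}$. Then $(\ad x)(\ad x')y$ is equal to
\[
(1-\tq(x',y))\big[(1-\tq(x,x')\tq(x,y))\,x\ot x'\ot y+q_{xx'}(1-\tq(x,y))\,x'\ot x\ot y\big].
\]
Join two basis vectors by an edge when $\tq\neq1$. We obtain:
\begin{itemize}
\item[(D1)] for $x\neq x'$, one of $(\ad x)(\ad x')y$ and $(\ad x')(\ad x)y$ is nonzero if and only if the graph on $x,x',y$ is connected;
\item[(D2)] $(\ad x)^2y\ne0$ if and only if $\tq(x,y)\neq1$, $q_{xx}\neq-1$ and $q_{xx}\tq(x,y)\neq1$.
\end{itemize}

We also use two standard facts on connected graded braided Hopf algebras \cite{HS2}. Such an algebra is free on either side over a graded Hopf subalgebra. If $R\to R'$ is a graded surjection with algebra of coinvariants $K$, then $H_R=H_KH_{R'}$, and the kernel is generated by the augmentation ideal of $K$.

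\subsection{Reduction}
Let $V=V_1\oplus\dots\oplus V_r$ and grade $B=B(V)$ by $\N^r$. Write $|\beta|$ for the total degree. Let $\D_\beta$ be the component of $\D$ in $B_\beta\ot B$, and call $\beta$ a {\bf left degree} of $x$ if $\D_\beta x\neq0$. For a real linear form $\mu$ on $\Z^r$, we define four subobjects as the spans of the homogeneous $x$ with the following properties.
\begin{itemize}
\item[$P$:] every left degree $\beta$ has $\mu(\beta)\ge0$.
\item[$N$:] every left degree $\beta\neq0$ has $\mu(\beta)>0$.
\item[$A$:] $x\in P$ and $\mu(\deg x)=0$.
\item[$N^-$:] every left degree $\beta\neq\deg x$ has $\mu(\beta)>\mu(\deg x)$.
\end{itemize}
Left degrees of a product are sums of left degrees of the factors. Hence $P,N,A$ are subalgebras, and $\sum_{\mu(\beta)=0}\D_\beta$ is an algebra map $P\to A\ot P$. This map makes $A$ a connected graded Hopf algebra, and $P$ a comodule algebra with coinvariants $N$. So $N$ is a module algebra for the right adjoint action $\ract$ of $A$. If $s$ is primitive in $A$, then $x\ract s=m(1-c)(x\ot s)$. Coassociativity gives $\D N\subset N\ot B$. All of this applies to $\Sh(V)$ as well.

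\begin{lemma}\label{tri}
Multiplication $N^-\ot A\ot N\to B$ is bijective.
\end{lemma}
\begin{proof}
This is a Harder-Narasimhan argument. Compare degrees by the lexicographic order on $(\mu(\beta),|\beta|)$. If $\beta$ is a minimal left degree of $x$, then $\D_\beta x\in N^-\ot P$ by coassociativity. Conversely, for $u\in N^-_\beta\ot P$ we have $\D_\beta m(u)=u$, and all other left degrees of $m(u)$ are strictly larger. By triangularity, $N^-\ot P\to B$ is bijective. The same argument applies to $A\ot N\to P$, using left degrees with $\mu(\beta)=0$ and $|\beta|$ maximal.
\end{proof}

We write $V\leadsto\widetilde V$ if $\widetilde V$ is a finite-dimensional graded subobject of the primitive elements of $A$, for some $\mu$. Filter the subalgebra generated by $\widetilde V$ by word length. The associated graded Hopf algebra maps onto $B(\widetilde V)$. So, if $\widetilde V$ keeps the degrees that it has in $B$, then
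\begin{equation}\label{sub}
H_{B(\widetilde V)}\le H_{B(V)}\quad\text{coefficientwise}.
\end{equation}
Suppose that $\mu$ is positive on the summands of $X\subset V$. By \eqref{ad}, homogeneous elements of $(\ad X)^jY$, $j\le2$, whose degree lies in $\ker\mu$ are primitive in $A$. We use this without further comment.

\section{Nichols algebras of exponential growth}

The limit of $(\dim B^n(V))^{1/n}$ exists by submultiplicativity. We call $V$ {\bf exponential} if it exceeds $1$. By \eqref{sub}, if $V\leadsto\widetilde V$ and $\widetilde V$ is exponential, then so is $V$.

\subsection{Two criteria}

\begin{lemma}\label{big}
A homogeneous object $X$ is exponential in each of the following cases.
\begin{itemize}
\item[(1).] $\theta$ is a scalar $q$ with $q^2\ne1$, and $\dim X\geq8$. If the order of $q$ is infinite or prime to $3$, then $\dim X\ge4$ suffices.
\item[(2).] $\operatorname{char}\k\neq2$, and for some $s$ the eigenspaces of $\theta$ for $-s$ and $s$ have dimensions at least $4$ and $2$.
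\end{itemize}
\end{lemma}
\begin{proof}
Pull back to $\Z$, so that $c(x\ot x')=\theta(x')\ot x$. Let $\tau$ be the flip.

(1). We may assume $X=X'\oplus X''$ with both summands of dimension $d/2$. Suppose that $3$ divides the order of $q$. Then $X\leadsto(\ad X')X''$, which has dimension $(d/2)^2$ and twist $q^4$. Starting from $d=8$ and iterating, we reach dimension $4\cdot2^{2^k}$ in degree $2^k$.

Otherwise $q^6\ne1$, so $(1+q\tau)(1-q^3\tau)(1-q^2)$ is invertible. Then $X\leadsto(\ad X')^2X''$, which has dimension $(d/2)^3$ and twist $q^9$. Starting from $d=4$, we reach dimension at least $4\cdot2^{3^{k-1}}$ in degree $3^k$. In both cases \eqref{sub} gives the claim.

(2). Let $X',X''$ be the two eigenspaces. If $3$ divides the order of $s$, apply (1) to $(\ad X')X''\cong X'\ot X''$, whose twist is $s^4$. In the other cases with $s^2\ne1$, apply (1) to $X'$.

Let $s^2=1$. A \emph{pair of type $(a,b)$} will mean a sum $Y\oplus Z$ of spaces of dimensions $a,b$ such that $c=\pm\tau$ on each of the four blocks and $c^2=-1$ on $Y\ot Z$. Split $Y=Y'\oplus Y''$ with $\dim Y'=a'$. For $j=1,2$ we have $Y\oplus Z\leadsto(\ad Y')^jZ\oplus Y''$. By \eqref{ad}, this contains a pair of type $(\binom{a'}{j}b,\,a-a')$. Thus
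\[
(4,2)\leadsto(6,1)\leadsto(6,2)\leadsto(12,2)\leadsto(8,4).
\]
Give degree $1$ to the last pair, and from now on take $j=1$ and $a'=a/2$. A pair of type $(4\cdot2^d,2\cdot2^{d'})$ in degrees $(d,d')$ leads to one of type $(4\cdot2^{d+d'},2\cdot2^{d})$ in degrees $(d+d',d)$. Iterating from $d=d'=1$ proves exponential growth.
\end{proof}

\begin{lemma}\label{link}
Let $X,Z$ be nonzero homogeneous objects of degrees $g,g'$, with $f(g,g',h)=-1\neq1$ for some $h\in G$. Suppose that $\theta_X$ has two opposite eigenvalues $\pm q$, and that the square of the operator $g'$ is a scalar on $X$. Then $X\oplus Z$ is exponential.
\end{lemma}
\begin{proof}
Restrict to $\langle g,g',h\rangle$, and choose simple subobjects in $Z$ and in the two eigenspaces. They are diagonal over $\langle g,g'\rangle$. By Lemma \ref{simple} we get basis vectors $z_\sigma$ and $x_{\epsilon\eta}$, with $\sigma,\epsilon,\eta=\pm1$, such that $x_{\epsilon\eta}$ has twist $\epsilon q$ and, for some scalar $r$,
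\[
\tq(x_{\epsilon\eta},x_{\epsilon'\eta'})=\epsilon\epsilon'q^2,\qquad \tq(x_{\epsilon\eta},z_\sigma)=\eta\sigma r .
\]
An element $(\ad x_{\epsilon\eta})(\ad x_{\epsilon'\eta'})z_\sigma$ has twist $\eta\eta's$, where $s$ is $q^4r^2$ times the twist of the $z_\sigma$. Fix $\sigma$ and choose $\eta$ with $\eta\sigma r\neq1$.

If $q^2\neq-1$, then (D1) applies to $z_\sigma$ and each of the pairs
\[
\{x_{+,\eta},x_{-,-\eta}\},\qquad\{x_{+,-\eta},x_{-,\eta}\},\qquad\{x_{+,\eta},x_{-,\eta}\}.
\]
If $q^2=-1$, then (D1) applies to $\{x_{\epsilon,+},x_{\epsilon,-}\}$ for both $\epsilon$, and (D2) applies to $x_{\epsilon\eta}$ for at least one $\epsilon$.

So each $\sigma$ gives two nonzero elements of twist $-s$ and one of twist $s$. The six elements have distinct multidegrees. Hence $(\ad X)^2Z$ is exponential by Lemma \ref{big}(2).
\end{proof}

\subsection{Nichols algebras of rank $3$}
Let $G=\langle g_1,g_2,g_3\rangle$, and let $V_j$ be simple of degree $g_j$ and twist $q_j$. Suppose that $\zeta=f(g_1,g_2,g_3)$ has order $n>1$. Put $\delta=\alpha_1+\alpha_2+\alpha_3$, and let $W$ be the part of degree $\delta$ in $(\ad(V_1\oplus V_2))^2V_3$. We write $\ii$ for a square root of $-1$.

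\begin{lemma}\label{delta}
There is a coset $\Theta$ of $\langle\zeta\rangle$ such that, for each $\lambda\in\Theta\setminus\{1\}$, the eigenspace of $\theta_W$ for $\lambda q_1q_2q_3$ has dimension at least $2n^2-3n$. If $n=2$ and $c^4=1$ on $V_j\ot V_l$ for all $j\neq l$, then $\Theta=\{\pm\ii\}$.
\end{lemma}
\begin{proof}
The central braid $T=(c_2^2c_1)^2=c_1^2\cdot c_2c_1^2c_2^{-1}\cdot c_2^2$ acts on $V_1\ot V_2\ot V_3$ as $\theta/q_1q_2q_3$. Up to scalars its three factors are
\[
g_2\ot g_1\ot1,\qquad g_3\ot1\ot g_1,\qquad1\ot g_3\ot g_2 .
\]
They commute pairwise up to $\zeta^{\pm1}$, and $T^n$ is a scalar. Conjugation by $g_2\ot1\ot1$ multiplies $T$ by $\zeta^{\pm1}$. So the eigenvalues of $T$ form a coset $\Theta$, with eigenspaces of dimension $n^2$. On each eigenspace $c_1^2$ and $c_2^2$ commute up to $\zeta^{\pm1}$, so their fixed spaces have dimension at most $n$. The same holds on $V_2\ot V_1\ot V_3$.

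Consider the $\lambda$-eigenspace of $T$ in the sum of these two tensor products. It has dimension $2n^2$. On it, $1-c_2^2$ has nullity at most $2n$. The operator $1+c_1$ has nullity at most $n$, because $c_1$ exchanges the two summands. If $\lambda\ne1$, then $1-c_2^2c_1$ is invertible. Now apply \eqref{ad}.

Under the last hypothesis, $T$ is a product of three anticommuting involutions, so $T^2=-1$.
\end{proof}

\begin{proposition}\label{rank3}
The object $V=V_1\oplus V_2\oplus V_3$ is exponential or exceptional.
\end{proposition}
\begin{proof}
At most $1+\gcd(2,n)$ elements $\lambda\in\Theta$ satisfy $\lambda=1$ or $(\lambda q_1q_2q_3)^2=1$. If $n\geq3$, some other $\lambda$ exists, and $2n^2-3n\geq9$. As $V\leadsto W$, Lemma \ref{big}(1) shows that $V$ is exponential.

Let $n=2$, and suppose that $V$ is not exponential. The square of each operator $g\in G$ is a scalar on any tensor product of the $V_j$. In particular $c^4$ is a scalar on $V_1\ot V_2$. If this scalar is not $1$, then $X=(\ad V_1)V_2\cong V_1\ot V_2$ has two opposite twists. Since $V\leadsto X\oplus V_3$, this contradicts Lemma \ref{link}, with $h=g_1$. By symmetry, $c^4=1$ on $V_j\ot V_l$ for all $j\ne l$.

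By Lemma \ref{delta}, $W$ now has two opposite twists. There are eigenvectors $x\in V_1$ and $y\in V_3$ with $\tq(x,y)=-1$. If $q_1\neq-1$, then $Z=(\ad V_1)^2V_3\neq0$ by (D2). The form $\mu=(1,1,-2)$ gives $V\leadsto W\oplus Z$, and $f(g_1g_2g_3,g_1^2g_3,g_1)=-1$. This again contradicts Lemma \ref{link}. So $q_1=-1$, and likewise $q_2=q_3=-1$.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{extra}
Suppose that $f^2=1$ on $G$. Let $E$ be exceptional, and let $X$ be homogeneous with $c^2\neq1$ on $X\ot E$. Then $E\oplus X$ is exponential.
\end{lemma}
\begin{proof}
We may assume that $(\ad X)V_3\ne0$. Let $x$ be the degree of $X$ and $g=g_1g_2g_3$. Then $f(g,xg_3,g_1)=-f(g,x,g_1)$. So one of the objects $Z=X$ and $Z=(\ad X)V_3$ has a degree $g'$ with $f(g,g',g_1)=-1$. Taking $\mu=(1,1,-2,0)$ or $(1,1,-2,2)$ gives $E\oplus X\leadsto W\oplus Z$.

On each $V_j$, the square of the operator $g'$ commutes with $g_1,g_2,g_3$, so it is a scalar. Hence it is a scalar on $W$. Apply Lemmas \ref{delta} and \ref{link}.
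\end{proof}

{\bf Proof of Theorem 0.1}.
Suppose that $V$ is not exponential. There are $g_1,g_2,g_3$ in the support with $f(g_1,g_2,g_3)\neq1$. For any such triple choose $V_j\subset V_{g_j}$ simple over $\langle g_1,g_2,g_3\rangle$. By Proposition \ref{rank3}, $E=V_1\oplus V_2\oplus V_3$ is exceptional. In particular $f^2=1$ on $G_V$.

Fix one triple. Over $\langle g_1,g_2,g_3\rangle$, the object $E\oplus V_{g_j}/V_j$ is an associated graded of a subobject of $V$. Since $g_j$ is not a scalar on $E$, Lemma \ref{extra} forces $V_j=V_{g_j}$. So $V=E\oplus V'$, where $V'$ is the sum of the other homogeneous components. Lemma \ref{extra}, applied over $G_V$, shows that $c^2=1$ on $V'\ot E$.
\hfill$\Box$

\section{The proof of Theorem 0.2}

\subsection{A model and its real roots}
Let $E$ be exceptional. After pulling back to $\Z^3$ and twisting, the cocycle is $\Psi(a,b,c)=(-1)^{a_1b_2c_3}$. By Lemma \ref{simple}, $E$ is determined by the squares $a_{jl}\in\k^*$ of the operators $\alpha_l$ on $V_j$, $l\neq j$. The condition $c^4=1$ says that $a_{jl}a_{lj}=1$. A further twist by a bicharacter makes all $a_{jl}=1$.

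So it suffices to treat one example. We take the one over $(\Z_2^3,\Psi)$ in which $g_j$ acts on $V_j$ by $-1$, and the other two generators act by
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Put $B=B(E)$. Until Subsection 4.4 we assume that $\operatorname{char}\k=0$.

Let $\mathcal C$ be the twisted Yetter-Drinfeld category of $(\Z_2^3,\Psi)$. It is semisimple, with the following simple objects.
\begin{itemize}
\item In degree $0$ there are the eight characters $\chi$. The double braiding of $\chi$ with an object of degree $g$ is $\chi(g)$.
\item In each degree $g\neq0$ there are two objects of dimension $2$, whose twists are the square roots of $\Psi(g,g,g)$. For $g\equiv\delta$ these are objects $W_\pm$ of twist $\pm\ii$. For the other $g$ the twists are $\pm1$.
\end{itemize}
All objects are self-dual. The tensor product of two $2$-dimensional simple objects of different degrees contains each simple object of its degree once, since $c^2$ has opposite eigenvalues. An element is {\bf invariant} if it lies in a sum of copies of the unit object $\mathbf 1$.

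The category $\mathcal C$ is braided equivalent to the ordinary Yetter-Drinfeld category of the dihedral group $D_8$ of order $8$ \cite{GMN}; this was also used in \cite{LL1}. The equivalence preserves dimensions and hence twists. So we may suppress associators and use results on ordinary Nichols algebras.

Let $\mathcal R$ be the set of positive real roots of type $A_2^{(1)}$, with simple roots $\alpha_j$. For a real root $\beta$, let $M_\beta$ be the simple object of degree $\beta\bmod2$ and twist $-1$. Its Nichols algebra is an exterior algebra.

From now on $\mu=(1,\sqrt2,-1-\sqrt2)$. Then $\ker\mu=\Z\delta$, and $A=\bigoplus A_n$ with $A_n$ of degree $n\delta$. We write $[R]=\sum[R_\beta]t^\beta$, with coefficients in the Grothendieck ring of $\mathcal C$.

\begin{proposition}\label{real}
We have
\[
[B]=[A]\prod_{\beta\in\mathcal R}\big(1+[M_\beta]t^\beta+[B^2(M_\beta)]t^{2\beta}\big).
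\]
For any linear form $\mu'$ vanishing on $\delta$, the class of the corresponding algebra $N$ is the product of the factors with $\mu'(\beta)>0$.
\end{proposition}
\begin{proof}
Let $(\beta_1,\beta_2,\beta_3)$ be a Weyl translate of the simple roots. The triple $M=(M_{\beta_j})$ is exceptional. By \eqref{ad}, (D1) and (D2), we have $(\ad M_{\beta_j})M_{\beta_l}\cong M_{\beta_j+\beta_l}$ and $(\ad M_{\beta_j})^2M_{\beta_l}=0$ for $l\ne j$. So the reflection $R_jM$ is the triple of the reflected basis; compare \cite{LL3}. By \cite[Theorem 3.12]{AHS}, the series $[B(M)]/[B(M_{\beta_j})]$ and $[B(R_jM)]/[B(M_{\beta_j}^*)]$ differ by applying $s_j$ to the exponents.

Factor $[B]$ uniquely into series with constant term $1$, each supported on one ray. If $\beta\in\N^3\setminus\N\delta$, then $(\beta,\beta)>0$, so some simple reflection lowers $|\beta|$. Repeating this, we either reach a multiple of a simple root or leave $\N^3$. In the first case the factor on the ray of $\beta$ is the one displayed, and in the second case it is $1$.

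Finally, $[B]=[N^-][A][N]$ by Lemma \ref{tri}, and the factorization of a series according to the sign of a linear form is unique.
\end{proof}

\begin{lemma}\label{der}
The invariant tensor in $M_\beta\ot M_\beta$ is a $(-1)$-eigenvector of $c$, so $B^2(M_\beta)\not\cong\mathbf 1$. If $e\in V_j\ot V_j\subset\Sh(E)$ is invariant, then $eb-be\in B$ for all $b\in B$.
\end{lemma}
\begin{proof}
For $l\ne j$, choose diagonal bases $x_1,x_2$ of $V_j$ and $y_1,y_2$ of $V_l$ such that $\tq(x_a,y_b)$ is $-1$ for $a=b$ and $1$ otherwise. Since $e$ has trivial double braiding with $y_1$, it is a combination of $x_1\ot x_1$ and $x_2\ot x_2$. Hence $ce=-e$. The same argument applies to each $M_\beta$, as it belongs to an exceptional triple.

For $y\in E$, the shuffle formula gives $ey-ye=(c_2-c_2^{-1})(e\ot y)$. This vanishes for $y\in V_j$. For $y=y_a$ it is a multiple of $x_a\ot y_a\ot x_a$. That word is the shuffle product of $x_a$ and $y_a\ot x_a$, and $y_a\ot x_a\in B$ by \eqref{ad}. A commutator is a derivation, so the claim follows.
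\end{proof}

\subsection{The odd imaginary degrees}
In Hilbert series of subquotients of $A$ we write $t$ for $t^\delta$. A series in $t^2$ is called even.

\begin{lemma}\label{cas}
The series $H_A(t)\prod_{n\text{ odd}}(1-t^n)^4$ is even.
\end{lemma}
\begin{proof}
Let $\mathcal H=B\#\k D_8$. On an $\N^3$-graded Yetter-Drinfeld module $M$ over $\mathcal H$, put $\Omega(v)=(-1)^{|\deg v|}S(v_{-1})v_0$. The Yetter-Drinfeld condition gives
\[
S((hv)_{-1})(hv)_0=S^2(h)S(v_{-1})v_0 .
\]
Since $S^2=-1$ on $E$, the operator $\Omega$ is $\mathcal H$-linear.

Suppose that $\Omega=1$ on $M$, and let $M'$ be the part of least total degree. Then $\theta=\pm1$ on $M'$. The induced module $\mathcal H\ot_{\k D_8}M'$ is a Yetter-Drinfeld module with Hilbert series $H_BH_{M'}$. It is generated by $M'$, so $\Omega=1$ on it. The kernel and cokernel of its map to $M$ start in higher degree, and again have $\Omega=1$.

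Iterating from $M=\k$, we express $1/H_B$ as a signed sum of Hilbert series of objects with twist $\pm1$. Throughout, a component of degree $\beta$ has $\Z_2^3$-degree $\beta\bmod 2$. So $1/H_B$ has no term of degree $\equiv\delta\bmod2$.

Let $D=\prod_{\beta\in\mathcal R}(1-t^\beta)\prod_{n\geq1}(1-t^{n\delta})^2$. By the denominator identity \cite[Chapter 10]{K}, each exponent $\beta=\sum b_j\alpha_j$ of $D$ has the form $\rho-w\rho$. Hence $\sum b_j^2-\sum_{j<l}b_jb_l=\sum b_j$, which forces at most one $b_j$ to be odd. So $D^2$ has no term of degree $\equiv\delta$ either. Now
\[
H_B^{-1}\prod_{\beta\in\mathcal R}(1-t^{2\beta})^2=D^2\varphi,\qquad \varphi=H_A^{-1}\prod_{n\ge1}(1-t^{n\delta})^{-4}.
\]
Take the terms of degree $\equiv\delta$. The odd part of $\varphi$, multiplied by a series with constant term $1$, is zero. Thus $\varphi$ is even.
\end{proof}

In particular $\dim A_1=4$. By Lemma \ref{delta}, $A_1=W=W_+\oplus W_-$.

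After pulling back to $\Z$, the braiding of $W_\pm$ is $\pm\ii$ times the flip. For independent linear forms $\ell_0,\ell_1$ on $W_+$, let $M(\ell_0,\ell_1)$ be the right $T(W_+)$-module with basis $v_a$, $a\in\Z$, and action $v_aw=\ell_{a\bmod2}(w)v_{a+1}$. Tensor products are given by
\[
(v_b\ot v_a)w=v_b\ot v_aw+\ii^a\,v_bw\ot v_a .
\]

\begin{lemma}\label{sl2}
\begin{itemize}
\item[(1).] $\displaystyle H_{B(W)}=\prod_{n\text{ odd}}\frac{(1-t^{4n})^4}{(1-t^n)^4(1-t^{2n})^2}$.
\item[(2).] For odd $n$ there is $h\in T(W_+)$ of degree $4n$ which vanishes in $B(W_+)$ and satisfies $v_0^{\ot r}h=(y_1^n+\dots+y_r^n)v_0^{\ot r}$ in $M(\ell_0,\ell_1)^{\ot r}$. Here $y_k$ is the shift $v_a\mapsto v_{a+4}$ in the $k$-th factor.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\varepsilon^2=\pm\ii$ and $\mathcal O=\k[q]_{(q-\varepsilon)}$. The elements $q-q^{-1}$, $[2]$ and all nonzero integers are units of $\mathcal O$. We use the following facts on $U_q(\widehat{\mathfrak{sl}}_2)$.
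\begin{itemize}
\item The $\mathcal O$-algebra generated by $E_0,E_1$ has a PBW basis in real root vectors $E_\beta$, two in each odd degree, and imaginary root vectors $h_k$ of degree $2k$ \cite{D1}.
\item This basis and its negative counterpart are orthogonal for the canonical pairing. The value on $\prod E_\beta^{a_\beta}\prod h_k^{b_k}$ is a unit times $\prod[a_\beta]!\prod[2k]^{b_k}$ \cite{D2}.
\item The $h_k$ are the Drinfeld generators, up to normalization \cite{Be}. On the highest weight vector of a tensor product of $2$-dimensional evaluation modules with parameters $z_1,\dots,z_r$, the element $h_k$ acts by a unit times $[k]\sum z_j^k$ \cite{CP}.
\end{itemize}
At $q=\varepsilon$, the braiding of $E_0,E_1$ differs from that of $W_\pm$ by a twist with a sign bicharacter of $\Z^2$. The Nichols algebra is the quotient by the radical of the pairing. Moreover $[a]!=0$ exactly for $a\geq4$, and $[2k]=0$ exactly for even $k$. This gives $H_{B(W_\pm)}$. Since $c^2=1$ on $W_+\ot W_-$, we obtain (1).

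Under the twist, $M(\ell_0,\ell_1)$ becomes the evaluation module with an indeterminate parameter $z$, and the shift by $4$ becomes a multiple of $z^2$. For odd $n$ we have $[4n]=0\ne[2n]$. So a multiple of $h_{2n}$ satisfies (2).
\end{proof}

Let $U$ and $U_+$ be the subalgebras of $A$ generated by $W$ and $W_+$. Let $C$ be the kernel of the component $A\to A\ot W$ of the coproduct. Then $U\cap C$ and $U_+\cap C$ are the coinvariants of $U\to B(W)$ and $U_+\to B(W_+)$.

\begin{lemma}\label{even}
$C$ is a Hopf subalgebra of $A$ concentrated in even degrees, and
\begin{equation}\label{HA}
H_A=H_C\,H_{U\cap C}\,H_{B(W)} .
\end{equation}
\end{lemma}
\begin{proof}
Use $E\cong E^*$, and compose the duality between $B(E)$ and $B(E^*)$ with the antipode. This gives a nondegenerate graded pairing on $B$. For it, the product on $B_\beta\ot B_\gamma$ is adjoint to $\D_\beta$, up to the braiding. So $A$ is orthogonal to all $B_\beta B$ with $\mu(\beta)<0$. By Lemma \ref{tri}, these spaces and $A_n$ span $B_{n\delta}$. Hence the pairing is nondegenerate on $A$, and $C=(AW)^\perp$ in $A$. Freeness of $A$ over $U$ gives $H_A=H_CH_U$, and \eqref{HA} follows.

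By Lemmas \ref{cas} and \ref{sl2}, $H_CH_{U\cap C}$ is even. Both factors have nonnegative coefficients and constant term $1$, so $H_C$ is even.

Let $C'$ be the kernel of $A\to W\ot A$. In the same way, $H_{C'}=H_A/H_U=H_C$. Both $C$ and $C'$ are subalgebras, with $\D C\subset A\ot C$ and $\D C'\subset C'\ot A$. As $C$ is even, the component of $\D C$ in $W\ot C$ vanishes. Thus $C\subset C'$, so $C=C'$ is a Hopf subalgebra.
\end{proof}

\subsection{The even imaginary degrees}

\begin{proposition}\label{main}
We have $C\subset U_+$ and $H_C=\prod_{n\text{ odd}}(1-t^{4n})^{-2}$.
\end{proposition}
\begin{proof}
Let $\mathfrak p$ be the space of primitive elements of $A$ of degree $>1$. It is the space of primitive elements of $C$, so it is even. Let $\alpha$ be $\alpha_1$ or $\alpha_2$, and put
\[
X_a=N_{\alpha+a\delta}\cong M_{\alpha+a\delta},\qquad L=\bigoplus_{a\ge0}X_a,\qquad N^{(2)}=\bigoplus_{a\ge0}N_{2\alpha+a\delta}.
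\]
Both $L$ and $N^{(2)}$ are right $A$-modules. We write $L_1,L_2$ for the two choices of $L$.

Let $\Lambda$ be the monoid generated by the roots on which $\mu$ is positive, namely $\alpha_1+a\delta$, $\alpha_2+a\delta$ and $\alpha_1+\alpha_2+a\delta$ for $a\ge0$. The left degrees of an element of $N$ lie in $\Lambda$. So do those of a primitive element of $A$, apart from its own degree, because the corresponding left factors lie in $N$. Also, $\alpha+a\delta$ is not a sum of two nonzero elements of $\Lambda$. These remarks determine which terms occur in the coproducts below.

The proof has six steps.

{\bf Step 1.} \emph{Each map $X_a\ot W_+\to X_{a+1}$ is nonzero, and $\mathfrak p$ consists of invariants.}

Let $s\in A_k$ be primitive and $x\in X_a$ with $a\geq k$. Expanding the coproduct of $m(1-c)(x\ot s)$ gives
\begin{equation}\label{yd}
\D_{\alpha+a\delta}(x\ract s)=(1-c^2)(x\ot s)+(\ract\ot1)(1\ot c)\big(\D_{\alpha+(a-k)\delta}(x)\ot s\big).
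\end{equation}
On $X_a\ot W_+$ the eigenvalues of $c^2$ are $\pm\ii$. If $X_{a-1}\ract W_+=0$, then \eqref{yd} makes $X_a\ot W_+\to X_{a+1}$ injective. This is impossible by dimension.

Now let $s\in\mathfrak p$ span a character $\chi$, and suppose that $\chi(\alpha+a\delta)=-1$. We may take $a\ge k$. Both $X_a\ot\chi$ and $X_{a-k}\ot\chi$ have twist $+1$, so $s$ kills $X_a$ and $X_{a-k}$. Then \eqref{yd} reads $0=2x\ot s$, which is absurd. The degrees $\alpha+a\delta$, for both choices of $\alpha$, generate $\Z^3$. So $\chi=1$.

We record three consequences.
\begin{itemize}
\item[(a)] For $s\in\mathfrak p$ and $w\in W$, the element $sw-ws$ is primitive of odd degree $>1$, hence zero.
\item[(b)] We have $X_{a+2}\cong X_a$ and $\dim\Hom(X_a\ot W_+,X_{a+1})=1$. So there are isomorphisms $z\colon X_a\to X_{a+2}$ which commute with $W_+$. By (a) and Schur's lemma, each $s\in\mathfrak p_{2n}$ acts on $L$ as a multiple of $z^n$.
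\item[(c)] If $0\neq u\in X_a\ot B$ is invariant, then $u(w\ot1)-(w\ot1)u\ne0$ for some $w\in W_+$. Indeed this element equals $(\ract\, c^{-1}\ot1)(w\ot u)$, and the left factors of $u$ span $X_a$.
\end{itemize}

{\bf Step 2.} \emph{$\mathfrak p$ acts faithfully on $L_1\oplus L_2$. Hence $\dim\mathfrak p_{2n}\le2$.}

Suppose that $s\in\mathfrak p_{2n}$ kills $L$. Put $u_a=\D_{\alpha+a\delta}s\in X_a\ot B$, and assume that $a$ is maximal with $u_a\ne0$. Apply $\D_{\alpha+(a+1)\delta}$ to $sw-ws=0$. We get $u_a(w\ot1)-(w\ot1)u_a$, together with the commutator of $s\ot1$ and $\D_\alpha w$ if $a+1=2n$. The latter vanishes because $s$ commutes with $X_0$. This contradicts (c), so all $u_a$ vanish.

Thus, if $s$ kills $L_1$ and $L_2$, then $\D_{\alpha_1}s=\D_{\alpha_2}s=0$. Also $\D_{\alpha_3}s=0$, since $\mu(\alpha_3)<0$. Hence $s=0$.

{\bf Step 3.} \emph{The action of $U_+$.}

Pull back to $\Z^3$, and twist so that the cocycle is $(-1)^{a_1b_2c_3}$ in the basis $\alpha_1,\alpha_2,\delta$. It is then trivial on $\langle\alpha,\delta\rangle$. So $U_+=T(W_+)/I$ is an ordinary algebra, and $L$ is an ordinary module.

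Let $x\in X_a$ and $w\in W_+$ be eigenvectors of $\langle\alpha,\delta\rangle$. By Step 1, $x\ract w\ne0$ exactly when $x\ot w$ has twist $-1$, that is, when $\tq(x,w)=-\ii$. For given $x$, this holds on exactly one of the two eigenlines in $W_+$. These lines alternate, because $\tq(x\ract w,w)=-\tq(x,w)$. The two eigenvectors of $X_0$ start with different lines.

The operators $\alpha_1$ and $\alpha_2$ anticommute on $W_+$. Therefore, for suitable coordinates $\xi,\eta$ on $W_+$, the modules $L_1$ and $L_2$ have the same annihilators as
\[
M_1=M(2\xi,\eta),\qquad M_2=M(\xi+\eta,\xi-\eta).
\]
For $w\in W_+$, the element $w^4$ is primitive. It acts on $M(\ell_0,\ell_1)$ as $\ell_0(w)^2\ell_1(w)^2$ times the shift by $4$. Hence there are $s',s''\in\mathfrak p_4$ which act on $(L_1,L_2)$ as $(z^2,0)$ and $(0,z^2)$.

{\bf Step 4.} \emph{$\mathfrak p$ is concentrated in degrees $\equiv4\bmod8$.}

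Let $u\in X_a\ot X_b$ with $a\ge b$. Then $m(u)$ has no left degree $\alpha+a'\delta$ with $a'>a$. Moreover $\D_{\alpha+a\delta}m(u)$ equals $u$ if $a>b$, and $(1+c)u$ if $a=b$. Comparing dimensions with Proposition \ref{real}, we see that $m$ induces an isomorphism
\begin{equation}\label{pbw}
\bigoplus_{a>b}X_a\ot X_b\ \oplus\ \bigoplus_a(1+c)(X_a\ot X_a)\ \cong\ N^{(2)} .
\end{equation}
The same triangularity shows that $m$ kills $\ker(1+c)$ in $X_a\ot X_a$.

For an $A$-module $M$, let $F(M)$ be the cokernel of
\[
d\colon\Hom(\mathbf 1,M)\to\Hom(W_+,M),\qquad (du)(w)=u\ract w .
\]
By (a), $\mathfrak p$ acts on $F(M)$.

We compute $F(L\ot L)$ as a module over $\k[z_1,z_2]$, where $z_1=z\ot1$ and $z_2=1\ot z$. The source of $d$ is free on the invariant tensors $\omega_a\in X_a\ot X_a$, $a=0,1$. Put $p_a(w)=(1\ot\ract)(\omega_a\ot w)$. This is a nonzero map $W_+\to X_a\ot X_{a+1}$. Since $c\omega_a=-\omega_a$, naturality of $c$ gives $d\omega_a=p_a-cp_a$.

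The target of $d$ is free on $p_0$ and $cp_0$. After rescaling $\omega_1$ we have $p_1=z_2cp_0$. Then $cp_1=z_1c^2p_0=\ii z_1p_0$. Therefore
\[
F(L\ot L)\cong\k[z_1,z_2]/(z_2-\ii z_1).
\]
This has dimension $1$ in each degree $2\alpha+(2n+1)\delta$.

By \eqref{pbw} and Lemma \ref{der}, $\mathbf 1$ occurs $n$ times in $N_{2\alpha+2n\delta}$, while $W_+$ occurs $n+1$ times in $N_{2\alpha+(2n+1)\delta}$. So the surjection $F(L\ot L)\to F(N^{(2)})$ is bijective.

Let $e$ be $\omega_0$, regarded as an element of $\Sh(E)$. For $w\in W_+$ and $s\in\mathfrak p_{2n}$, the commutators $e\ract w$ and $e\ract s$ lie in $B$ by Lemma \ref{der}. They are coinvariant, so they lie in $N^{(2)}$. The map $\phi(w)=e\ract w$ is nonzero by (c), since
\[
\D_{\alpha+\delta}(e\ract w)=\omega_0(w\ot1)-(w\ot1)\omega_0 .
\]
As $N_{2\alpha}$ has no invariants, the class of $\phi$ generates $F(N^{(2)})$.

By (a) and the Jacobi identity, $\phi\ract s=d(e\ract s)$. So $s$ kills this generator. If $s$ acts on $L$ as $\lambda z^n$, then it acts on $F(N^{(2)})$ as $\lambda(z_1^n+z_2^n)$. Hence $\lambda(1+\ii^n)=0$. By Step 2, $\mathfrak p_{2n}=0$ unless $n\equiv2\bmod4$.

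{\bf Step 5.} \emph{$C$ is the symmetric algebra of $\mathfrak p$.}

All of $C$ is invariant and lies in degrees divisible by $4$, because an isotypic counterexample of least degree would be primitive. So $C$ is an ordinary Hopf algebra. By the Milnor-Moore theorem it suffices to show that $C$ is cocommutative, since the bracket on $\mathfrak p$ vanishes by Step 4.

Let $b\in C$ have least degree with $\gamma=\D b-\D^{\rm op}b\ne0$. Then $\gamma\in\mathfrak p\ot\mathfrak p$. Indeed, in the graded dual, commutators of this degree vanish whenever one argument is decomposable. By Step 2 and antisymmetry, it suffices to show that $\gamma$ kills $L_1\ot L_1$, $L_2\ot L_2$ and $L_1\ot L_2$. On each of them $\gamma$ acts as a polynomial in $z_1,z_2$. By Schur's lemma, $\D b$ and $\D^{\rm op}b$ act on the lowest component as polynomials in $z_1^2,z_2^2$.

For $L\ot L$, let $J=\{p\in\k[z_1,z_2]\mid m(p\omega_0)=0\}$. This space contains all $(z_1z_2)^a$. It is stable under $z_1^2+z_2^2$, by the action of $s'$ or $s''$. So it contains all symmetric polynomials of even degree. By \eqref{pbw}, it meets the span of the $z_1^jz_2^k$, $j>k$, trivially. Thus its elements of even degree are exactly the symmetric ones. The polynomial by which $\D b$ acts lies in $J$, because $m(\omega_0)\ract b=0$. It is therefore symmetric, and $\gamma$ acts by zero.

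For $L_1\ot L_2$, take $0\ne u\in V_1\ot V_2$ with $c^2u=u$. Then $m(u)=m(cu)$. Applying $s'$ and $s''$ gives $m(pu)=m(cpu)$ for all $p\in\k[z_1^2,z_2^2]$. Hence
\[
m(u\ract\D b)=m(cu)\ract b=m\big(c(u\ract\D^{\rm op}b)\big)=m(u\ract\D^{\rm op}b).
\]
It remains to see that $m$ is injective on $L_1\ot L_2$. Let $N'$ be the algebra $N$ for the form $(0,1,-1)$. By Proposition \ref{real}, its left degrees lie in $\Lambda$, so $N'\subset N$. By dimension $L_2\subset N'$. Thus elements of $L_2$ have no left degree $\alpha_1+a\delta$. Injectivity now follows by taking the largest such left degree, as for \eqref{pbw}.

{\bf Step 6.} \emph{For odd $n$, the space $\mathfrak p_{4n}\cap U_+$ has dimension $2$.}

We use the setting of Step 3. The Hopf subalgebra $U_+\cap C$ of $C$ is generated by $\mathfrak p\cap U_+$. So these central elements generate the kernel of $U_+\to B(W_+)$. An element of $\mathfrak p_{4j}\cap U_+$ acts on $M_1^{\ot n}$ as a multiple of $y_1^j+\dots+y_n^j$. If $\mathfrak p_{4n}\cap U_+=0$, then Lemma \ref{sl2}(2) puts $\sum y_k^n$ in the ideal generated by the $\sum y_k^j$ with $0<j<n$. Evaluation at the $n$-th roots of unity shows that this is false. So $\mathfrak p_{4n}\cap U_+\ne0$.

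Let $M_3=M(\xi-\ii\eta,\xi+\ii\eta)$. Define scalars $\kappa_{ab}$ by $\kappa_{00}=1$ and the compatible recursions
\[
\Big(\frac{\kappa_{a+1,b}}{\kappa_{ab}},\frac{\kappa_{a,b+1}}{\kappa_{ab}}\Big)=
\begin{cases}(1+\ii,\ \ii^{-a-1}),&a\text{ even},\\ ((-1)^b(\ii-1),\ \ii^{-a}),&a\text{ odd}.\end{cases}
\]
With $\ell_0=\xi$ and $\ell_1=\eta$, they satisfy
\[
\kappa_{a+1,b}\,\ell_{a\bmod2}+\ii^a\kappa_{a,b+1}(\xi+(-1)^b\eta)=\kappa_{ab}(\xi-(-1)^{a+b}\ii\eta).
\]
So $v_b\ot v_a\mapsto\kappa_{ab}v_{a+b}$ is a surjective module map $M_2\ot M(\xi,\eta)\to M_3$. In particular $I$ kills $M_3$.

An element $s\in\mathfrak p_{4n}\cap U_+$ is central, so it acts on $M_j$ as a scalar $\lambda_j$ times the shift by $4n$. On $M(\xi,\eta)$ the scalar is $4^{-n}\lambda_1$. Since $\kappa_{4n,0}=4^n$ and $\kappa_{0,4n}=1$, we get $\lambda_3=\lambda_1+\lambda_2$.

A nonzero graded Hopf ideal of $U_+$ contains a nonzero primitive element. So, by Step 2, $I$ is the largest graded Hopf ideal of $T(W_+)$ that kills $M_1,M_2,M_3$. The substitutions
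\[
(\xi,\eta)\mapsto\tfrac1{\sqrt2}(\xi+\eta,\xi-\eta),\qquad(\xi,\eta)\mapsto(\xi,\ii\eta)
\]
define Hopf automorphisms of $T(W_+)$ which permute the annihilators of these three modules. Hence they act on $\mathfrak p_{4n}\cap U_+$. As $n$ is odd, they send $(\lambda_1,\lambda_2)$ to $(\lambda_2,\lambda_1)$ and to $(-\lambda_1,\lambda_1+\lambda_2)$. These two maps have no common invariant line in $\k^2$. So the dimension is $2$.

Steps 2, 4, 5 and 6 together prove the proposition.
\end{proof}

\subsection{A proof of Theorem 0.2}
In characteristic zero, \eqref{HA}, Lemma \ref{sl2} and Proposition \ref{main} give
\[
H_A=\prod_{n\text{ odd}}(1-t^n)^{-4}(1-t^{2n})^{-2}=\prod_{n\geq1}(1+t^n)^4(1+t^{2n})^2 .
\]
By Proposition \ref{real}, the $\N^3$-graded Hilbert series is
\[
H_{B(E)}=\prod_{\beta\in\mathcal R}(1+t^\beta)^2\prod_{n\geq1}(1+t^{n\delta})^4(1+t^{2n\delta})^2 .
\]
There are three positive real roots of each height prime to $3$, and no others. This gives the stated formula.

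Now let the characteristic be odd. The quantum symmetrizers of our model are integer matrices, and their ranks cannot increase under reduction. This gives the upper bound. By Lemma \ref{delta}, $E\leadsto W_+$, where $W_+$ has total degree $3$ and Cartan type $A_1^{(1)}$. Over any field, each positive real root is the degree of a PBW generator of $B(W_+)$ \cite{H,HS2}. There is such a root of every odd height, so \eqref{sub} gives the lower bound.
\hfill$\Box$

\section{Quasi-quantum groups over abelian groups}

{\bf Proof of Theorem 0.3}.
Let $H(t)$ be the series of Theorem 0.2. As $x\to0^+$, we have $\log\prod_{n\ge1}(1+e^{-knx})\sim\pi^2/(12kx)$. Therefore
\[
\log H(e^{-x})\sim\frac{\pi^2}{12x}\Big(6-\frac63+\frac43+\frac26\Big)=\frac{17\pi^2}{36x}.
\]
The coefficients of $H$ are nondecreasing, since $\prod_{k\geq0}(1+t^{2^k})=(1-t)^{-1}$ is a subproduct. For a nonnegative nondecreasing sequence $a_n$, the relation $\log\sum a_ne^{-nx}\sim K/x$ implies $\log a_n\sim2\sqrt{Kn}$ \cite{HR}. Hence $\log\dim B^n(E)\sim\frac\pi3\sqrt{17n}$.

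By Theorem 0.1, any nondiagonal $V$ is exponential or satisfies $\dim B^n(V)\geq\dim B^n(E)$ for all $n$.
\hfill$\Box$

\begin{corollary}
Let $\operatorname{char}\k=0$. Let $M$ be a pointed coquasi-Hopf algebra with coradical filtration $(M_n)$, where $M_0=(\k G,\Phi)$ for a finite abelian group $G$ and $\dim M_1<\infty$. Write $\operatorname{gr}M=R\#\k G$ and $V=R[1]$. If $V$ is nondiagonal, then
\[
\liminf_{n\to\infty}\frac{\log\dim M_n}{\sqrt n}\geq\frac{\pi\sqrt{17}}3 .
\]
The bound is attained by $B(E)\#\k\Z_2^3$. If $V$ is moreover connected and not exceptional, then $\dim M_n$ grows exponentially.
\end{corollary}
\begin{proof}
The subalgebra of $R$ generated by $V$ is $B(V)$. So $\dim M_n\geq|G|\sum_{j\le n}\dim B^j(V)$, with equality for $M=B(V)\#\k G$. Apply Theorems 0.1 and 0.3.
\end{proof}

\end{document}
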